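\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,xspace,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\mckc}{{\sffamily Heterogeneous Cap-$k$-Center}\xspace}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{The Optimal Distance Factor for the\\ Heterogeneous Capacitated $k$-Center Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the heterogeneous capacitated $k$-center problem, a given collection of capacities must be placed at distinct facility locations so that every client can be served nearby. Chakrabarty, Krishnaswamy and Kumar approximated the distance within a constant factor while exceeding capacities by a factor $O(\log n)$. We bring the distance factor down to $3$, which is optimal unless $\mathrm{P}=\mathrm{NP}$, whatever the capacity violation. Our randomized polynomial time algorithm gives
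\begin{itemize}[noitemsep]
\item a $3$-approximation with capacity violation $O(\log n)$ on all instances, and
\item a $3$-approximation with capacity violation $O(P)$ when there are $P$ distinct capacities.
\end{itemize}
Both guarantees hold for hard capacities and use no extra facilities.
\end{abstract}

\section{Introduction}
The capacitated $k$-center problem~\cite{BKP,KS} asks where to put $k$ identical servers of bounded capacity so that no client travels far. When the servers differ in size, one must also decide which server goes where. Chakrabarty, Krishnaswamy and Kumar~\cite{CKK} introduced this version, motivated by the placement of machines in a network.

\begin{definition}[The \mckc Problem]
The input is a metric $d$ on a set $F$ of locations and a set $C$ of $n$ clients, together with $k_p$ copies of a positive integer capacity $c_p$ for $p=1,\dots,P$. A solution places available copies at distinct locations and assigns each client to one of them, so that a copy of $c_p$ receives at most $c_p$ clients. Its cost is the largest distance from a client to its location, and $\opt$ is the least cost.
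\end{definition}

Unless $\mathrm{P}=\mathrm{NP}$, the cost cannot be approximated within any factor if capacities must be respected exactly~\cite{CKK}. Algorithms are therefore measured by two parameters.

\begin{definition}[$(a,b)$-Bicriteria Approximation]
A solution is $(a,b)$-approximate if its cost is at most $a\cdot\opt$ and each copy of $c_p$ receives at most $\lceil bc_p\rceil$ clients. The numbers $k_p$, and the limit of one copy per location, are not relaxed.
\end{definition}

The main result of~\cite{CKK} is a polynomial time $(O(1),O(\log n))$-approximation, with a large unspecified constant. On the other side, $a<3$ is NP-hard for every $b$: with $k$ copies of capacity $n$ we get the $k$-supplier problem, which is NP-hard to approximate below $3$~\cite{HS}.

\subsection{Results}
We close this gap. Let $\kappa$ be the number of distinct values of $\lceil\log_2\min(c_p,n)\rceil$, so that $\kappa\le\min(P,\lceil\log_2n\rceil+1)$.

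\begin{theorem}\label{thm:main}
There is a randomized algorithm for \mckc that runs in expected polynomial time and always returns a $(3,O(\kappa))$-approximate solution. In particular, it is a $(3,O(\log n))$-approximation, and a $(3,O(1))$-approximation for any fixed number of distinct capacities.
\end{theorem}

The polynomial does not depend on $\kappa$. The theorem also covers soft capacities, where copies may share a location: replace each location by $n$ duplicates.

The linear dependence on $\kappa$ is the best possible for our relaxation (Remark~\ref{rem:gap}). We do not obtain a constant violation for unbounded $\kappa$. Also, our algorithm is randomized, whereas that of~\cite{CKK} is deterministic.

\subsection{Outline of Techniques}
Join each client to the locations within distance $\opt$. The algorithm of~\cite{CKK} grows regions in this graph and treats each region as a point. We may use only three hops, so we need a different decomposition.

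\medskip\noindent{\bf Pools.} If the LP sends a large load from the neighbors of one location to facilities of one size, that load can be served from any of many places. We set such loads aside as \emph{pools}, and place them last by a matching. The remaining clients are sparse.

\medskip\noindent{\bf Hubs and Cores.} We sweep the sizes from large to small and group clients with nearly the same fractional neighborhood into \emph{cores}. One facility can serve a core, and the LP pays for almost all of it. When a client touches a core but cannot join it, we open a facility, called a \emph{hub}, that serves both. Some hubs leave a surplus of LP mass, and others leave a small deficit. We show that many hubs of the second kind create proportionally many opportunities to save a facility elsewhere (Lemma~\ref{lem:poor}).

\medskip\noindent{\bf Options.} To repay the deficits, a few cores must give up their facility or accept a smaller one. We describe the ways of doing so by a linear system of \emph{options}, and enforce it by round-and-cut. We then sample the cheap options, some at a higher rate than the LP prescribes. The savings cover both the deficits and the pools.

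\subsection{Related Work}
The closest work is~\cite{CKK}, whose basic LP and use of round-and-cut we follow. That paper also gives a quasi-polynomial time $(O(\log n/\varepsilon),1+\varepsilon)$-approximation and, for soft capacities, a polynomial time $(\tilde O(1/\varepsilon),2+\varepsilon)$-approximation. These are incomparable with Theorem~\ref{thm:main}.

For identical capacities and $F=C$, Khuller and Sussmann~\cite{KS} give a $6$-approximation and also study trading load for distance. When each location has its own fixed capacity, constant factors without violation are known~\cite{CHK,ABS}, including $11$ for the supplier version~\cite{ABS}.

Round-and-cut goes back to Carr et al.~\cite{CFLP}. Chakrabarty and Negahbani~\cite{CN} used it to reach the factor $3$ for uncapacitated center problems with outliers. Our options are in the spirit of the local configuration constraints of~\cite{CKK,DL}, and our client levels are a form of the filtering of Lin and Vitter~\cite{LV}.

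\subsection{Roadmap}
Section~\ref{sec:prelim} gives the LP and notation. Section~\ref{sec:pool} extracts the pools, and Section~\ref{sec:decomp} builds the hubs and cores. Section~\ref{sec:options} introduces options, states the Rounding Theorem and derives Theorem~\ref{thm:main} from it. Section~\ref{sec:round} proves the Rounding Theorem.

\section{Technical Preliminaries}\label{sec:prelim}
Fix a guess $r$ for $\opt$, and join $i\in F$ to $j\in C$ if $d(i,j)\le r$. We write $\Gamma(\cdot)$ for neighborhoods in this graph. A location \emph{reaches} a client if they are at most three hops apart.

Cap the capacities at $n$ and round them up to powers of two. Let the resulting values be $u_1>\dots>u_\kappa$, with $\bar k_t$ copies of $u_t$. We call $t$ the \emph{class}; a smaller class means a larger capacity. Note that $\sum_{s\ge t}u_s\le2u_t$. An \emph{item} is a pair $o=(i,t)$ of a location and a class, and $u_o:=u_t$.

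The LP has nonnegative variables $y_o$ and $x_{oj}$, where $x_{oj}=0$ unless $j$ is adjacent to the location of $o$:
\begin{equation}\label{eq:lp}\tag{L}
\sum_o x_{oj}=1,\qquad x_{oj}\le y_o,\qquad \sum_j x_{oj}\le u_oy_o,\qquad \sum_t y_{(i,t)}\le1,\qquad \sum_i y_{(i,t)}\le\bar k_t.
\end{equation}
The \emph{mass} of a set $Z$ of items is $y(Z)$. A load $L$ on an item $o$ has \emph{volume} $L/u_o$.

We build solutions from \emph{units}: tentative facilities, each with a location and a class. Several units may share a location.

\begin{claim}\label{clm:merge}
Suppose the clients are fractionally assigned to units that reach them, and for every $t$:
\begin{enumerate}[label=(\alph*),noitemsep]
\item the class-$t$ units at any one location have total load at most $\alpha u_t$;
\item the number $N(t)$ of locations holding a unit of class at most $t$ satisfies $N(t)\le\bar k_1+\dots+\bar k_t$.
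\end{enumerate}
Then we can find a solution of cost at most $3r$ with violation $4\alpha$ in polynomial time.
\end{claim}
\begin{proof}
Merge the units at each location into the largest one. If it has class $t$, its load is at most $2\alpha u_t$. By (b), each merged unit can be given its own copy of the same or a smaller class, and the true capacity of this copy exceeds $u_t/2$. Integrality of flows gives an integral assignment.
\end{proof}

\noindent{\bf Parameters.} Let $c_0$ be a sufficiently large absolute constant, and set
\[
K=\lceil c_0\log_2(2\kappa)\rceil,\quad \delta=K^{-2},\quad \beta=K^3,\quad R=4\beta/\delta,\quad \gamma=c_0(\kappa+K^4),\quad \beta'=c_0\gamma.
\]
In particular $K\ge c_0$ and $\delta\le0.01$. Constants hidden in $O(\cdot)$ below do not depend on $c_0$, except in the final violation bound $O(\kappa)$.

We use the standard Chernoff bounds. If $X$ is a sum of independent variables in $[0,B]$ with $\mathbb EX\le\mu$, then for $z\ge\mu$,
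\begin{equation}\label{eq:chernoff}
\Pr[X\ge z]\le(e\mu/z)^{z/B},\quad\text{which is at most }2^{-z/B}\text{ if }z\ge6\mu.
\end{equation}
If $B=1$, then also $\Pr[X\le\mathbb EX/2]\le e^{-\mathbb EX/8}$.

\section{Reduction to Sparse Instances via Pooling}\label{sec:pool}
Fix a solution $(x,y)$ of \eqref{eq:lp}. A \emph{pool} of class $t$ is a nonnegative vector of volumes on the class-$t$ items. Every pool will receive one class-$t$ unit, located at an item of its support.

\begin{lemma}\label{lem:pool}
Let $\lev(j)$, the \emph{level} of client $j$, be the least $t$ such that $x$ assigns more than $1-\delta$ of $j$ to classes at most $t$. In polynomial time we can find a set $C'\subseteq C$ and a family of \emph{base pools} such that:
\begin{enumerate}[label=(\alph*),noitemsep]
\item each base pool has total volume $\beta$, and their sum is at most $y$;
\item wherever in their supports the pools' units are placed, they can serve $C\setminus C'$, with load at most $2\beta u_t/\delta$ on a unit of class $t$;
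\item for each $t$, every location is adjacent to at most $Ru_t$ clients of $C'$ of level at least $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work on a copy of $x$. While there are a location $g$ and a class $t$ such that the clients in $\Gamma(g)$ have total remaining assignment at least $\beta u_t$ to class $t$, remove exactly $\beta u_t$ of it. The removed volumes form a pool. This gives (a), and there are at most $n/\beta$ pools.

Every item in the support of this pool is adjacent to some client of $\Gamma(g)$, so its location reaches all of $\Gamma(g)$. Let $C'$ consist of the clients that lost less than $\delta/2$ in total. Scaling the removed assignments of the other clients by at most $2/\delta$ gives (b).

A client $j$ starts with at least $\delta$ on classes at least $\lev(j)$, and keeps $\delta/2$ of this if $j\in C'$. At the end, the clients of any $\Gamma(g)$ have less than $2\beta u_t$ left on classes at least $t$. This gives (c).
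\end{proof}

\section{Decomposition into Hubs and Cores}\label{sec:decomp}
\subsection{Algorithm Description}
The algorithm runs in stages $t=1,\dots,\kappa$ and maintains three kinds of objects.
\begin{itemize}
\item A \emph{core} $A$ is a set of clients. It is born in a stage $b_A$ and may gain members while it is \emph{open}. It may be \emph{closed} in a stage $\tau_A$; otherwise we put $\tau_A=\kappa+1$.
\item A \emph{hub} $h$ is created in a stage $\tau_h$. It has two defining clients and is located at a common neighbor of them.
\item An item of class $t$ becomes \emph{free} at the start of stage $t$. It may later become \emph{marked}, and a free or marked item may become \emph{dead}. Free and marked items are \emph{live}. When a hub marks or kills a free item, the item is \emph{attached} to that hub for good.
\end{itemize}
For $X\subseteq F$, let $m(X)$ be the current mass of live items at $X$. A single location has live mass at most $1$. Let $\mu_A$ be the total mass marked so far at locations of $\Gamma(A)$ while $A$ was open and adjacent to them.

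A hub \emph{takes} $(X,\cB)$, where $X\subseteq F$ and $\cB$ is a set of open cores, as follows. It kills all live items at $X$ and all marked items in the neighborhoods of the cores in $\cB$. It then closes these cores. We write $\pi_h$ for the mass killed by $h$.

In stage $t$ we process the clients $j\in C'$ of level $t$ one at a time, using the first rule that applies.
\begin{enumerate}
\item {\bf Backed client.} If $j$ is adjacent to the location of a hub, or $x$ assigns at least $\delta$ of $j$ to attached items, do nothing.

If this rule does not apply, then $x$ assigns more than $1-2\delta\ge0.98$ of $j$ to free items. So the free mass at $\Gamma(j)$ exceeds $1-2\delta$.

\item {\bf Rich hub.} Suppose there are a member $j'$ of an open core, a location $g\in\Gamma(j)\cap\Gamma(j')$, and a set $\cB$ of at most two open cores, such that $g$ reaches all members of the cores in $\cB$ and
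\[
X=\bigl(\Gamma(j)\cup\Gamma(j')\bigr)\setminus\bigcup_{A\text{ open},\,A\notin\cB}\Gamma(A)
\]
has $m(X)\ge1.1$. Choose $X'\subseteq X$ with $1.1\le m(X')\le2.1$. Create a hub at $g$, defined by $j,j'$, that takes $(X',\cB)$.

\item {\bf Core member.} If $\Gamma(j)$ meets the neighborhood of no open core, start the core $\{j\}$. If it meets that of exactly one, add $j$ to that core.

\item {\bf Poor hub.} Among the open cores whose neighborhoods meet $\Gamma(j)$, let $A$ have the least $\mu_A$. Choose $j'\in A$ and $g\in\Gamma(j)\cap\Gamma(j')$. Create a hub at $g$, defined by $j,j'$, that takes $(\Gamma(j'),\{A\})$. Among the locations of $\Gamma(j)$ adjacent to the other open cores, choose a set with free mass in $[1/4,5/4]$. The hub marks all free items there.
\end{enumerate}

\subsection{Algorithm Analysis}
\begin{lemma}\label{lem:inv}
Rule 4 can always be carried out, and it has $1-2\delta<m(\Gamma(j'))<1.1$. Moreover, the following invariants hold.
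\begin{enumerate}[label=I\arabic*.,noitemsep]
\item Open cores have disjoint neighborhoods, and these contain all marked items. No item at $\Gamma(A)$ dies while $A$ stays open.
\item Any members $j,j'$ of an open core satisfy $m(\Gamma(j))>1-2\delta$ and $m(\Gamma(j)\cap\Gamma(j'))>0.86$.
\end{enumerate}
Consequently, every location in $\Gamma(A)$ reaches every member of the core $A$.
\end{lemma}
\begin{proof}
I1 is immediate from the rules, and the last assertion follows from I2. By I1, we need only check I2 when a client $j$ joins a core $A$.

Suppose $j'\in A$ shares a neighbor with $j$. Rule 2 failed for $\cB=\{A\}$, so
\begin{equation}\label{eq:union}
m(\Gamma(j)\cup\Gamma(j'))<1.1,
\end{equation}
and hence $m(\Gamma(j)\cap\Gamma(j'))>2(0.98)-1.1=0.86$. For any other $j''\in A$, both $\Gamma(j)$ and $\Gamma(j'')$ contain more than half of the live mass at $\Gamma(j')$. So $j$ shares a neighbor with $j''$ too, and the same bounds hold for $j''$. This proves I2.

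Now consider Rule 4. As Rule 2 failed for $\cB=\{A\}$, the corresponding set $X\supseteq\Gamma(j')$ has $m(X)<1.1$. With I2 this gives the bounds on $m(\Gamma(j'))$, and also $m(X\setminus\Gamma(j'))<0.12$.

Suppose the locations of $\Gamma(j)$ adjacent to other open cores had free mass below $1/4$. Then
\[
m(\Gamma(j)\cap\Gamma(j'))>0.98-0.25-0.12=0.61.
\]
Since $0.61+0.86>1.1$, the client $j$ shares a neighbor with every member of $A$. So every location in $\Gamma(j)$ reaches all of $A$. Take a member $j^*$ of another open core $A'$ that shares a neighbor with $j$. Rule 2 applies to $j^*$ and $\cB=\{A,A'\}$, with mass more than $0.61+0.98$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:size}
The decomposition has the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item A core has at most $6Ru_t$ members of level at least $t$.
\item Hubs have distinct locations. The items attached to a hub have mass at most $3$, and each is adjacent to one of its defining clients. So the hub reaches every client adjacent to an attached item.
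\item In each stage, at most one hub attaches items at any given location.
\item The clients of $C'$ outside the cores can be served from the hubs, with load at most $4Ru_{\tau_h}/\delta$ on hub $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $p$ be the first member of the core. By \eqref{eq:union}, a client that joins in stage $s$ has more than $0.86$ of its assignment on the live items at $\Gamma(p)$. These items have mass below $1.1$. By Lemma~\ref{lem:pool}(c) and $x_{oj}\le y_o$, they receive at most $1.1Ru_s$ from clients of $C'$ of level $s$. So there are at most $3Ru_s$ members of level $s$. Sum over $s\ge t$.

(b), (c) By Rule 1, a new hub is never placed at the location of an old one. A rich hub attaches mass at most $2.1$, and a poor hub at most $1.1+1.25$. A hub that attaches an item attaches all free items at its location.

(d) A client adjacent to a hub of stage at most its level goes to that hub. This includes the clients processed by Rules 2 and 4, and puts at most $Ru_{\tau_h}$ on $h$. For any other client $j$, take its assignment to the items that were attached when $j$ was processed. Scale this by at most $1/\delta$, and send it to the corresponding hubs. They have stage at most $\lev(j)$, so $h$ receives at most $3Ru_{\tau_h}/\delta$.
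\end{proof}

A rich hub has $\pi_h\ge1.1$, but for a poor hub we only know $\pi_h>1-2\delta$. The next lemma bounds the number of poor hubs. At the end of stage $t$, let $\cA(t)$ be the set of open cores, $H(t)$ the number of hubs, and $H_{\rm p}(t)$ the number of poor hubs. Put $\Pi(t)=\sum_{h:\tau_h\le t}(\pi_h-1)^+$, where $z^+=\max(z,0)$.

\begin{lemma}\label{lem:poor}
At the end of stage $t$ we have $H_{\rm p}(t)\le220\bigl(11\,\Pi(t)+\sum_{A\in\cA(t)}\mu_A\bigr)$.
\end{lemma}
\begin{proof}
Let $\cB_{\rm p}$ be the set of cores closed so far by poor hubs, and let $\nu(z)$ count those with $\mu_A\ge z$. Set
\[
G=\sum_{A\notin\cB_{\rm p}}\mu_A+\sum_{A\in\cB_{\rm p}}(\mu_A-1)^+.
\]
Suppose a poor hub closes a core with $\mu_A\ge z$. By the choice of $A$, the hub marks mass at least $1/4$ at cores whose $\mu$-values are already at least $z$. Hence, for $0\le z\le1$,
\[
\frac{\nu(z)}4\le\sum_A(\mu_A-z)^+\le G+\int_z^1\nu(z')\,dz'.
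\]
Gr\"onwall's inequality gives $H_{\rm p}(t)=\nu(0)\le4e^4G\le220G$.

A hub kills all marked items of the cores it closes. So those cores contribute at most $(\pi_h-1)^+$ to $G$ if $h$ is poor, and at most $\pi_h\le11(\pi_h-1)$ if $h$ is rich.
\end{proof}

\section{\mckc via Options}\label{sec:options}
For $A\in\cA(t)$, that is, for $b_A\le t<\tau_A$, let $Z_A(t)$ be the set of live items at $\Gamma(A)$ at the end of stage $t$. By I1, these sets increase with $t$, and for fixed $t$ they are disjoint.

By default, a core $A$ will get a unit of class $b_A$. An option describes how to serve it more cheaply.

\begin{definition}[Options]
Let $A$ be a core and $b_A<\ell\le\tau_A$.
\begin{itemize}[noitemsep]
\item The pair $(A,\ell)$ is a \emph{plain option}. It \emph{saves} at the stages $b_A\le t<\ell$.
\item If $o\in Z_A(\ell-1)$ was marked in a stage $s<\ell$, then $(A,\ell,o)$ is a \emph{special option} with \emph{start} $s$. It saves at the stages $s\le t<\ell$.
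\end{itemize}
\end{definition}

A marked item dies when its core is closed, so it appears in special options of only one core.

Each option $\omega$ has a weight $\lambda_\omega\ge0$. It also has assignment variables $x^\omega_{oj}\ge0$ for the members $j\in A$ with $\lev(j)<\ell$. Let $v^\omega(Z)=\sum_{o\in Z}\sum_jx^\omega_{oj}/u_o$. Let $d_A(t)$ and $d'_A(t)$ be the total weights of the plain and of the special options of $A$ that save at $t$, and put
\[
e_A(t)=y(Z_A(t))-1+d_A(t).
\]
We impose the following system, in which (O3) and (O4) range over all $t$ and $A\in\cA(t)$.
\begin{enumerate}[label=(O\arabic*)]
\item For each option, $\sum_ox^\omega_{oj}=\lambda_\omega$ for each of its clients $j$, and $v^\omega(\{o\})\le\lambda_\omega$ for each item $o$. Further, $x^\omega$ vanishes on $Z_A(\ell-1)$, except on the option's own item if it is special.
\item $\sum_{\omega\text{ plain}}x^\omega\le x$ and $\sum_{\omega\text{ special}}x^\omega\le x$. The special options with item $o$ have total weight at most $y_o$.
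\item $\sum_\omega\bigl(v^\omega(Z_A(t))-\lambda_\omega\bigr)^+\le2e_A(t)$, where the sum is over the options of \emph{all} cores.
\item The items of $Z_A(t)$ marked by the end of stage $t$ have mass at most $d'_A(t)+2e_A(t)$.
\end{enumerate}
For a fixed decomposition, this is a linear system of polynomial size in $x$, $y$ and the new variables, once we add variables for the positive parts. Note that (O3) implies $e_A(t)\ge0$.

\begin{lemma}\label{lem:valid}
Fix the decomposition computed from any solution of \eqref{eq:lp}. Every integral solution $(x,y)$ of \eqref{eq:lp} extends to a solution of (O1)--(O4).
\end{lemma}
\begin{proof}
The integer $n_A(t)=y(Z_A(t))$ is nondecreasing in $t$. For $q=1,2$, let $\ell_q$ be the first stage with $n_A(t)\ge q$, or $\tau_A$ if there is none.

If $\ell_1>b_A$, give weight $1$ to $(A,\ell_1)$. If $\ell_1<\ell_2$, then $Z_A(\ell_2-1)$ contains exactly one item $o$ with $y_o=1$; give weight $1$ to $(A,\ell_2,o)$ if this is an option. For these options, let $x^\omega$ be the restriction of $x$. All other variables are zero. Then (O1) and (O2) hold, and $e_A(t)=(n_A(t)-1)^+$.

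The chosen plain options have disjoint client sets, so their volumes on $Z_A(t)$ sum to at most $n_A(t)$. They therefore contribute at most $(n_A(t)-1)^+$ to the left side of (O3). The same holds for the special options, which proves (O3).

In (O4), the case $n_A(t)=0$ is trivial. If $n_A(t)\ge2$, then $n_A(t)\le2e_A(t)$. If $n_A(t)=1$ and the item is marked by stage $t$, then $d'_A(t)=1$.
\end{proof}

The next section proves the following theorem.

\begin{theorem}[{\bf Rounding Theorem}]\label{thm:round}
Let $(x,y)$ satisfy \eqref{eq:lp}, and suppose it extends to a solution of (O1)--(O4) for its own decomposition. Then a randomized polynomial time algorithm finds, with probability at least $1/2$, units and an assignment that satisfy Claim~\ref{clm:merge} with $\alpha=O(K^7+\beta')$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Try the client--location distances $r$ in increasing order. For each, run the ellipsoid method in the variables $(x,y)$. If the current point violates \eqref{eq:lp}, return a violated constraint. Otherwise compute its decomposition and test whether the point extends to (O1)--(O4). If it does, stop.

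If it does not, Farkas' lemma gives an inequality in $(x,y)$ that the point violates. By Lemma~\ref{lem:valid}, every integral solution satisfies this inequality. Taking an extreme ray of the dual cone makes its encoding length polynomial, independently of the current point. So in polynomial time we either stop or conclude that $r<\opt$~\cite{GLS}.

We thus stop at some $r\le\opt$. Repeat the algorithm of Theorem~\ref{thm:round} until the conditions of Claim~\ref{clm:merge} hold, and apply that claim. For fixed $c_0$ we have $K^7+\beta'=O(\kappa)$.
\end{proof}

\begin{remark}[The gap of the relaxation]\label{rem:gap}
\emph{Lemma~\ref{lem:valid} does not use the supplies $\bar k_t$. So our cuts also hold for convex combinations of integral solutions with different supplies. The lower bound for supply polyhedra in~\cite{CKK} gives an integral supply vector with $q+1$ distinct capacities that is a convex combination of two feasible ones, yet needs violation $\Omega(q)$. Hence any algorithm that rounds every point of our relaxation has violation $\Omega(\kappa)$, whatever its distance factor.}
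\end{remark}

\section{Proof of Rounding Theorem~\ref{thm:round}}\label{sec:round}
\subsection{Slack, Homes and Costs}
Let $U(t)$ be the live mass outside all sets $Z_A(t)$ at the end of stage $t$. With sums over $A\in\cA(t)$, put
\[
D(t)=\sum_Ad_A(t),\qquad D'(t)=\sum_Ad'_A(t),\qquad T(t)=\Pi(t)+U(t)+\sum_Ae_A(t).
\]
Define the \emph{slack} $S(t)$ to be $T(t)+D'(t)$ if $D'(t)\ge K$, and $T(t)$ otherwise. We omit $t$ when it is clear.

Every item of class at most $t$ is live or dead at the end of stage $t$. Therefore
\begin{equation}\label{eq:supply}
\sum_{s\le t}\bar k_s\ \ge\sum_{h:\tau_h\le t}\pi_h+U+\sum_Ay(Z_A(t))\ \ge\ H+|\cA(t)|+T-D-2\delta H_{\rm p}.
\end{equation}
There are at most $10\Pi$ rich hubs. Together with Lemma~\ref{lem:poor} and (O4), this gives
\begin{equation}\label{eq:hubs}
H_{\rm p}\le220(11T+D')\le2420\,S+220K,\qquad H=O(S+K).
\end{equation}

A pool placed next to a core can share a location with that core's unit, and then needs no facility of its own. The following definitions keep track of when this is possible.

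Call a stage $t$ \emph{tight} for $A\in\cA(t)$ if $y(Z_A(t))\le2$. The tight stages of $A$ form an interval $[b_A,t_A]$, possibly empty. The \emph{home} of an item is the earliest core $A$, if there is one, that has the item in $Z_A(t)$ at a tight stage $t$. Let $Q_A$ be the set of items with home $A$, so that $y(Q_A)\le2$.

An item of class at most $t$ is \emph{tight at $t$} if it lies in $Q_A\cap Z_A(t)$ for a core $A$ for which $t$ is tight. Otherwise it is \emph{loose at $t$}.

We set aside a small set $E$ of items. For each of the first $220K$ poor hubs $h$, it contains $Q_A$ for the core $A$ closed by $h$. If $\pi_h\le2$, it also contains the items killed by $h$. Thus $y(E)=O(K)$.

\begin{claim}\label{clm:loose}
The items outside $E$ that are loose at $t$ have mass $O(S(t))$.
\end{claim}
\begin{proof}
Live items outside all $Z_A(t)$ have mass $U$. If $t$ is not tight for $A$, then $y(Z_A(t))\le2e_A(t)$. Any other loose item is dead, or its home has been closed by stage $t$. Charge it to the hub that killed it or closed its home.

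A hub $h$ is charged at most $\pi_h+4$. This is $O(\pi_h-1)$ if $h$ is rich or $\pi_h>2$. Any other hub is poor and is charged $O(1)$. If it is among the first $220K$ poor hubs, it is charged only for items of $E$. By \eqref{eq:hubs}, there are only $O(S)$ further poor hubs.
\end{proof}

Discard the options of weight zero, and write $\hat x^\omega=x^\omega/\lambda_\omega$ and $\hat v^\omega=v^\omega/\lambda_\omega$. Call an item $o\in Q_A$ \emph{crowded for $\omega$} if $\hat v^\omega(Z_A(t))>2$ at the first stage $t$ with $o\in Z_A(t)$. Since $Z_A(t)$ increases with $t$, the uncrowded items of $Q_A$ have $\hat v^\omega$-volume at most $2$.

Let $\cost_\omega(t)$ be the $\hat v^\omega$-volume on two kinds of items: those outside $E$ that are loose at $t$, and those that are tight at $t$ and crowded for $\omega$.

\begin{claim}\label{clm:cost}
For every $t$ we have $\sum_\omega\lambda_\omega\cost_\omega(t)=O(S(t))$.
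\end{claim}
\begin{proof}
By (O2) and \eqref{eq:lp}, $\sum_\omega v^\omega(Z)\le2y(Z)$ for every set $Z$. So Claim~\ref{clm:loose} bounds the contribution of the loose items.

If an item with home $A$ is tight at $t$ and crowded for $\omega$, then $v^\omega(Z_A(t))>2\lambda_\omega$. It follows that $v^\omega(Z_A(t))\le2(v^\omega(Z_A(t))-\lambda_\omega)$. By (O3), such items contribute at most $4\sum_Ae_A(t)$.
\end{proof}

\subsection{Algorithm Description}
\noindent{\bf Step 1: Picking options.}
Discard every option with $\cost_\omega(t)>\gamma S(t)$ for some $t$. By Claim~\ref{clm:cost} and Markov's inequality, the discarded weight is $O(\kappa/\gamma)\le1/8$ in total.

Each core now independently picks at most one of its remaining options. It picks a plain option $\omega$ with probability $K\lambda_\omega$, and a special one with probability $\lambda_\omega/2$.

To see that this is possible, apply (O1) and (O2) to the first member of the core. The special options have total weight at most $1$. That member has less than $2\delta$ of its assignment outside $Z_A(b_A)$, so the plain options have total weight at most $2\delta$. Finally, $2K\delta+1/2\le1$.

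For a picked option $\omega=(A,\ell)$ or $(A,\ell,o)$, split $\hat x^\omega$ into three parts:
\begin{itemize}[noitemsep]
\item the \emph{special part}, on the item $o$;
\item the \emph{routed part}, on the other items of class less than $\ell$;
\item the \emph{pooled part}, on the items of class at least $\ell$.
\end{itemize}

\noindent{\bf Step 2: Cancelling options.}
Call $Q_A$ \emph{overloaded} if the picked options put total uncrowded $\hat v$-volume more than $20K$ on it. The load of an option on the uncrowded items of overloaded sets is \emph{blocked}. Cancel every picked option for which more than half of the pooled load is blocked. Also, if more than $K$ picked special options have their items attached to the same hub, cancel them all. The remaining picked options \emph{survive}.

\medskip\noindent{\bf Step 3: Units for the hubs.}
Give each hub $h$ a unit of class $\tau_h$ at its location, with the load from Lemma~\ref{lem:size}(d).

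Consider an item used by a client $j$ in the routed part of a picked option. By (O1) it is not in $Z_A(\ell-1)$, so it is dead at the end of stage $\ell-1$. By I1 it was already dead when $j$ joined $A$. Hence it is attached to a hub $h$ with $\tau_h\le\lev(j)$. If the option survives, route this load to $h$.

By Lemma~\ref{lem:pool}(c), at most $Ru_{\tau_h}$ is routed to $h$ through any one location. Split these locations into two sets, each adjacent to one defining client of $h$. Within each set, greedily form groups with routed load between $\Lambda_h:=24KRu_{\tau_h}$ and $2\Lambda_h$. Give each group an \emph{overflow unit} of class $\tau_h$ at one of its locations. This unit reaches the group's clients through the defining client. The remaining load, less than $2\Lambda_h$, goes to the hub's own unit.

\medskip\noindent{\bf Step 4: Units for the cores.}
The \emph{seat} of a closed core is the location of the hub that closed it. The seat of any other core $A$ is an arbitrary location of $\Gamma(A)$. In both cases the seat reaches the whole core.

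A core without a surviving option gets a unit of class $b_A$ at its seat, which serves all its members.

Suppose $A$ has a surviving option with parameter $\ell$. For each class $s\ge\ell$, cut the unblocked class-$s$ volume of its pooled part into pools of volume $\beta'$, leaving less than $\beta'$. At most half of the pooled load is blocked, so the entire pooled load is at most
\[
2\beta'\sum_{\text{these pools}}u_{\text{class of the pool}}+4\beta'u_\ell.
\]
The pools are supported on $\Gamma(A)$, so their units will reach all of $A$. Each such unit of class $s$ takes up to $2\beta'u_s$ of this load. A unit of class $\ell$ at the seat takes the rest, together with the members of level at least $\ell$. Its load is at most $(4\beta'+6R)u_\ell$. If $\ell=\kappa+1$, there is no pooled load and no such member, and we omit this unit.

If the option is special, we also put a unit of class $b_A$ at the hub that marked its item. This unit serves the special part.

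The \emph{main unit} of $A$ is its class-$\ell$ unit if it has a surviving plain option, and its class-$b_A$ unit otherwise. Let $a_A$ be that class. If $A$ has a tight stage, put $z_A=\min(t_A,s-1)$ when it has a surviving special option with start $s$, and $z_A=t_A$ otherwise. At each stage $t\in[a_A,z_A]$, the core is open, it has no surviving option that saves at $t$, and the main unit is its only unit of class at most $t$.

\medskip\noindent{\bf Step 5: Placing the pools.}
Normalize every pool, from Lemma~\ref{lem:pool} or Step 4, to total weight $1$. We call its entries \emph{pieces}. Each piece gets a bin and an interval $[a,z]$.
\begin{itemize}[noitemsep]
\item Suppose its item has a home $A$ and is not crowded for the pool's option. (No item is crowded for a base pool.) Then the bin is $A$ and the interval is $[a_A,z_A]$.
\item Otherwise the bin is the item itself, and the interval is empty, with $a=\kappa+1$ and $z=0$.
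\end{itemize}
Let $W(t)$ be the total weight of the pieces of class at most $t$ whose intervals miss $t$.

\begin{claim}\label{clm:match}
The bin of a core has weight $O(K^{-3})$. We can choose one piece from each pool, in distinct bins, such that for every $t$, at most $4W(t)$ pools of class at most $t$ choose a piece whose interval misses $t$.
\end{claim}
\begin{proof}
Blocked load forms no pools, so the bin of a core has weight at most $2/\beta+20K/\beta'=O(K^{-3})$.

If an option of $A$ uses an item, then that item's location is in $\Gamma(A)$ at the end of stage $\ell-1$. By I1, at most $\kappa$ cores can use a given item in this way. So by (O1), the bin of an item has weight at most $1/\beta+\kappa/\beta'$. Thus every bin has weight at most $1/2$.

In each pool, let $a^*$ be the least value such that the pieces with $a\le a^*$ have weight at least $3/4$. Let $z^*$ be the greatest value such that the pieces with $z\ge z^*$ have weight at least $3/4$. The pieces satisfying both conditions have weight at least $1/2$. Rescaling them to weight $1$ gives a fractional matching of all pools into bins. Choose an integral matching in its support.

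Suppose a pool's chosen interval misses $t$. Then $t<a^*$ or $t>z^*$. In the first case all its pieces with $a\ge a^*$ miss $t$, and in the second case all those with $z\le z^*$ do. Either set has weight at least $1/4$.
\end{proof}

Put each pool's unit at its chosen piece. At each location that receives pools, call one of the least class the \emph{leader}. Suppose the leader's piece is in the bin of a core $A$, and both $a_A$ and the leader's class are at most $z_A$. Then move the main unit of $A$ to this location. The location is in $\Gamma(A)$, so the unit still reaches its clients.

\subsection{Algorithm Analysis}
Every client is now fractionally assigned to units that reach it. We check the two conditions of Claim~\ref{clm:merge}.

\begin{lemma}\label{lem:load}
The class-$t$ units at any location have total load $O(K^7+\beta')\,u_t$.
\end{lemma}
\begin{proof}
We list these units, with loads in multiples of $u_t$.
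\begin{itemize}[noitemsep]
\item By Lemma~\ref{lem:size}(b),(c), there are at most one hub unit and one overflow unit. Their load is $O(R/\delta+KR)$.
\item There are at most two pool units, since an item's pieces lie in at most two bins. Their load is $O(\beta/\delta+\beta')$.
\item The location is the seat of at most three cores, and it receives at most one moved unit. Their load is $O(R+\beta')$.
\item At most $K$ further units serve special parts, each with load at most $6R$.
\end{itemize}
Since $R/\delta=4K^7$, the lemma follows.
\end{proof}

Let $f(t)$ be the number of picked options that save at $t$, and let $f_{\rm c}(t)$ be the number of these that are cancelled. Let $V(t)$ be the number of overflow units of class at most $t$.

\begin{lemma}\label{lem:count}
For every $t$ we have $N(t)\le H+V+4W+\bigl(|\cA(t)|-f+f_{\rm c}\bigr)$.
\end{lemma}
\begin{proof}
The first three terms cover the locations of hubs of stage at most $t$, of overflow units of class at most $t$, and of leaders of class at most $t$ whose intervals miss $t$. The last term counts the cores in $\cA(t)$ with no surviving option that saves at $t$. We charge each remaining location with a unit of class at most $t$ to such a core.

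Suppose the location has a leader of class at most $t$. Then the leader's interval $[a_A,z_A]$ contains $t$, and the main unit of $A$ was moved there. Charge $A$.

Otherwise the location holds a unit, of class at most $t$, of some core $A$. Charge $A$. This is legitimate in each of the three possible cases.
\begin{itemize}[noitemsep]
\item The unit was moved. The leader's class exceeds $t$ and is at most $z_A$, so $t\in[a_A,z_A]$.
\item The unit was placed at the seat and not moved. The seat is not a hub of stage at most $t$, so $A\in\cA(t)$. A surviving option of $A$ has $\ell\le t$, so it does not save at $t$.
\item The unit serves a special part and was not moved. Its hub has stage greater than $t$, so $A\in\cA(t)$ and the option has not started saving.
\end{itemize}
A core has two units of class at most $t$ only if it has a surviving special option with $\ell\le t$. Its main unit is then at a hub of stage at most $t$, or with a leader of class at most $z_A<t$. Both kinds of location were already covered. So no core is charged twice.
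\end{proof}

\begin{claim}\label{clm:rare}
For every $t$ we have $\mathbb E f_{\rm c}\le2^{1-K}(KD+D')$ and $\mathbb EV\le2^{-K}H$.
\end{claim}
\begin{proof}
Condition on an option $\omega$ being picked, and fix a set $Q_A$. The option puts uncrowded volume at most $2$ on it. The other cores contribute independent amounts in $[0,2]$, with total mean at most $(K+\frac12)y(Q_A)\le3K$. By \eqref{eq:chernoff}, $Q_A$ is overloaded with probability at most $2^{-9K}$. By Markov's inequality, more than half of the pooled load of $\omega$ is blocked with probability at most $2\cdot2^{-9K}$.

A hub marks mass at most $5/4$. So by (O2), the expected number of other picked special options at any hub is below $1$. This number reaches $K$ with probability at most $2^{-K}$. Thus $\omega$ is cancelled with probability at most $2^{1-K}$. As $\mathbb Ef\le KD+D'$, the first bound follows.

For the second bound, count the load routed to $h$ by all picked options. Each core contributes at most $6Ru_{\tau_h}$, by Lemma~\ref{lem:size}(a). By Lemmas~\ref{lem:pool}(c) and~\ref{lem:size}(b), the mean is at most $(K+\frac12)\cdot3Ru_{\tau_h}\le\Lambda_h/6$. By \eqref{eq:chernoff}, the expected number of overflow units of $h$ is at most $\sum_{q\ge1}2^{-4Kq}\le2^{-K}$.
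\end{proof}

\begin{lemma}\label{lem:good}
With probability at least $1/2$, the following hold for all $t$:
\[
\text{(a) } D\le\tfrac14+\tfrac2Kf,\qquad\text{(b) } S\le T+8f,\qquad\text{(c) } f_{\rm c}+V+W=O(1/c_0)\,(S+f+1).
\]
\end{lemma}
\begin{proof}
We use five events for each $t$, each failing with probability at most $1/(100\kappa)$. One further event fails with probability at most $1/100$.

The count $f$ is a sum of independent indicators, one for each core. If $D>1/4$, then $\mathbb Ef\ge K(D-\frac18)\ge K/8$, so (a) fails with probability at most $e^{-K/64}$. If $D'\ge K$, then $\mathbb Ef\ge(D'-\frac18)/2\ge D'/4$, so (b) fails with probability at most $e^{-K/32}$. In the other cases, (a) and (b) are trivial.

By Markov's inequality, we may assume that $f_{\rm c}$ and $V$ are at most $100\kappa$ times their expectations. Combining Claim~\ref{clm:rare} with (a), \eqref{eq:hubs} and $D'\le S+K$, we get
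\[
f_{\rm c}+V=O(\kappa2^{-K})\,(S+f+K)=O(1/c_0)\,(S+f+1).
\]

The sum of $\cost_\omega(t)$ over the picked options has mean $O(KS)$, by Claim~\ref{clm:cost}. Each core contributes at most $\gamma S$, by Step 1. By \eqref{eq:chernoff}, the sum exceeds $3\gamma S$ with probability at most $O((K/\gamma)^3)\le1/(100\kappa)$. (If $S=0$, the sum is zero.) The picked options also put expected volume $O(K^2)$ on $E$. So with probability $99/100$ this volume is $O(K^2)$; this is the one event that does not depend on $t$.

Now consider a piece counted in $W(t)$. Suppose first that its item is loose at $t$, or is tight at $t$ and crowded. By Claim~\ref{clm:loose} and the bounds just obtained, such pieces have total weight at most
\[
\frac{O(S+K)}{\beta}+\frac{3\gamma S+O(K^2)}{\beta'}=O(1/c_0)\,(S+1).
\]
Any other such piece is in the bin of a core $A$ with $t\in[b_A,t_A]\setminus[a_A,z_A]$. Then $A$ has either a surviving plain option that saves at $t$, or a surviving special option with start at most $t$. There are at most $f+KH_{\rm p}$ such cores. By Claim~\ref{clm:match} and \eqref{eq:hubs}, their bins have total weight
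\[
O(K^{-3})\bigl(f+K(S+K)\bigr)=O(1/c_0)\,(S+f+1).
\]
This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Lemma~\ref{lem:load} gives condition (a) of Claim~\ref{clm:merge}. For condition (b), assume the conclusions of Lemma~\ref{lem:good}. By \eqref{eq:hubs}, $2\delta H_{\rm p}=O(1/c_0)(S+1)$. Subtracting \eqref{eq:supply} from the bound of Lemma~\ref{lem:count} gives, for every $t$,
\begin{align*}
N(t)-\sum_{s\le t}\bar k_s&\le D-T-f+2\delta H_{\rm p}+f_{\rm c}+V+4W\\
&\le\tfrac14-(T+f)+O(1/c_0)\,(T+f+1).
\end{align*}
For large enough $c_0$ the right side is less than $1$. The left side is an integer, so it is at most $0$.
\end{proof}

\section{Conclusion}
The distance factor $3$ of the $k$-supplier problem can be attained with heterogeneous hard capacities, at a violation linear in the number of capacity scales. The natural next target is a $(3,O(1))$-approximation for arbitrary capacities, and ultimately a $(3,1+\varepsilon)$-approximation. We can neither achieve nor rule out these guarantees. By Remark~\ref{rem:gap}, they cannot be obtained by rounding every point of the relaxation used here.

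\begin{thebibliography}{99}
\bibitem{ABS} H.-C. An, A. Bhaskara and O. Svensson. Centrality of trees for capacitated $k$-center. arXiv:1304.2983, 2013.
\bibitem{BKP} J. Bar-Ilan, G. Kortsarz and D. Peleg. How to allocate network centers. \emph{J. Algorithms} 15(3), 1993.
\bibitem{CFLP} R. Carr, L. Fleischer, V. Leung and C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.
\bibitem{CKK} D. Chakrabarty, R. Krishnaswamy and A. Kumar. The heterogeneous capacitated $k$-center problem. \emph{IPCO}, 2017. arXiv:1611.07414.
\bibitem{CN} D. Chakrabarty and M. Negahbani. Generalized center problems with outliers. \emph{ICALP}, 2018. arXiv:1805.02217.
\bibitem{CHK} M. Cygan, M. Hajiaghayi and S. Khuller. LP rounding for $k$-centers with non-uniform hard capacities. \emph{FOCS}, 2012. arXiv:1208.3054.
\bibitem{DL} G. Demirci and S. Li. Constant approximation for capacitated $k$-median with $(1+\epsilon)$-capacity violation. \emph{ICALP}, 2016. arXiv:1603.02324.
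\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HS} D. Hochbaum and D. Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM} 33(3), 1986.
\bibitem{KS} S. Khuller and Y. Sussmann. The capacitated $K$-center problem. \emph{SIAM J. Discrete Math.} 13(3), 2000.
\bibitem{LV} J.-H. Lin and J. Vitter. $\epsilon$-approximations with minimum packing constraint violation. \emph{STOC}, 1992.
\end{thebibliography}

\end{document}
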